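\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[textwidth=6.2in,textheight=9in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{assumption}{Assumption}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newcommand{\re}{\operatorname{Re}}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Qs}{Q_{\rm step}}
\newcommand{\Qj}{Q_{\rm jump}}

\begin{document}
\title{Necessary and sufficient conditions for identifying a separable heat source from sparse data}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the recovery of both factors of a heat source $p(x)q(t)$ from the flux at finitely many boundary points over an arbitrary time interval $(0,T)$. For every nonzero locally integrable $q$ we give a necessary and sufficient condition for uniqueness. It involves only $p$ and the observation points. It holds generically for two suitably placed points and never for one. If the temporal factors are pure jump functions, no condition on $p$ is needed, even when the jumps are dense. Counterexamples show that this last statement extends neither to affine factors nor to factors whose derivative vanishes almost everywhere.
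\end{abstract}

\section{Introduction}

Boundary measurements cannot determine a general source $f(x,t)$ in the heat equation, so some structure has to be imposed; see \cite{Isakov,KLY,KSXY} for uniqueness results and obstructions. A common choice is $f=p(x)q(t)$. The problem is linear if one factor is known. Here both are unknown, and the flux is recorded at only a few points.

Let $\Omega\subset\R^d$, $d\ge2$, be a bounded domain with smooth boundary, let $0<T\le\infty$, and let $u$ satisfy
\begin{equation}\label{pde}
\begin{cases}
\partial_tu-\Delta u=p(x)q(t)&\text{in }\Omega\times(0,T),\\
u=0&\text{on }\partial\Omega\times(0,T),\\
u(\cdot,0)=0&\text{in }\Omega.
\end{cases}
\end{equation}
For distinct points $z_1,\dots,z_L\in\partial\Omega$, the data are
\begin{equation}\label{data}
g(t)=Bu(\cdot,t),\quad 0<t<T,\qquad\text{where }Bv:=\big(\partial_\nu v(z_\ell)\big)_{\ell=1}^L .
\end{equation}

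Two-point data on the unit disc were used by Hettlich and Rundell \cite{HR} for $q=1$ and $p=\chi_D$. The work closest to ours is that of Rundell and Zhang \cite{RZ}. They take the disc, $T=\infty$, and two points whose angles satisfy $\theta_1-\theta_2\notin\pi\mathbb Q$. They recover $(p,q)$ up to scaling when $p\in\mathcal D((-\Delta)^\gamma)$, $\gamma>0$, and $q$ is an integrable step function with uniformly separated jumps. They ask whether these hypotheses can be weakened, for instance to admit continuous $q$.

Sources that are piecewise constant in time were later treated for fractional diffusion \cite{LZ}, on general domains with data on an open part of the boundary \cite{LZZ}, and on a finite interval with a prescribed time mesh \cite{BDZ}. A single point source was recovered in \cite{GZZ}, and together with an unknown, eventually constant amplitude in \cite{Gong}. Dalmasso, Cen and Kian \cite{DCK} recover any compactly supported measure $p$ in the disc when $q\in H^1(0,T)$ is known, vanishes at $0$ and is constant near $T$. They leave open whether the last condition and the restriction to the disc can be removed. We know of no earlier result for point data in which $p$ and $q$ are both general and both unknown.

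Our aim is to decide exactly when uniqueness holds in that generality. The spatial factor will lie in a space $X$, defined in Section~2, which contains $L^r(\Omega)$ for $r>d$ and all compactly supported distributions. Its subspace $X_0$ consists of those $w$ for which $\Delta w\in X$, $w|_{\partial\Omega}=0$ and $Bw=0$, in a generalized sense. We call $p$ \emph{reducible} if the overdetermined problem
\begin{equation}\label{over}
-\Delta w+\mu w=p\ \text{ in }\Omega,\qquad w|_{\partial\Omega}=0,\qquad Bw=0
\end{equation}
is solvable for some $\mu\in\C$. Otherwise $p$ is \emph{irreducible}, and we write $p\in X_{\rm irr}$.

Temporal factors are extended by zero to $t<0$. We use three classes $\Qs\subset\Qj\subset Q$.
\begin{itemize}
\item $Q$ consists of all nonzero real $q\in L^1_{\rm loc}[0,T)$.
\item $\Qj$ consists of those $q$ of locally bounded variation that have at least one jump in $[0,T)$. It includes every $q\in C^1[0,T)$ with $q(0)\ne0$.
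\item $\Qs$ consists of the nonzero sums $\sum_kq_kH(t-c_k)$ with $\sum_{c_k\le t}|q_k|<\infty$ for all $t<T$. Here $H$ is the Heaviside function, and the $c_k\in[0,T)$ are arbitrary, possibly dense.
\end{itemize}
A \emph{source} is a pair $(p,q)\in X\times Q$ with $p$ real and nonzero. It is \emph{determined} in a class if every source of that class with the same data \eqref{data} equals $(cp,c^{-1}q)$ for some constant $c\ne0$.

Our only standing hypothesis is Assumption~\ref{obs}: no Dirichlet eigenfunction has zero flux at all the $z_\ell$. For two points on the disc, this is the condition $\theta_1-\theta_2\notin\pi\mathbb Q$. The main result is the following.

\begin{theorem}\label{main}
Let Assumption~\ref{obs} hold, let $0<T\le\infty$, and let $(p,q)$ be a source.
\begin{itemize}
\item[(a)] If $q\in\Qs$, then $(p,q)$ is determined in $X\times\Qs$.
\item[(b)] If $q\in\Qj$, then $(p,q)$ is determined in $X\times\Qj$ if and only if $p$ is irreducible.
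\item[(c)] $(p,q)$ is determined in $X\times Q$ if and only if $p$ is irreducible and $p\notin X_0$.
\item[(d)] If $p$ is irreducible, then $(p,q)$ is determined in $X_{\rm irr}\times Q$.
\end{itemize}
\end{theorem}

Part (a) contains the theorem of \cite{RZ}. Parts (c) and (d) assume nothing about the form of $q$. The next theorem shows that the conditions on $p$ hold for typical sources, including localized ones. A set is \emph{residual} if its complement is a countable union of nowhere dense sets.

\begin{theorem}\label{generic}
Let Assumption~\ref{obs} hold and let $d<r<\infty$. If $L=1$, every real $p\in X$ is reducible. If $L\ge2$, the following sets are residual:
\begin{itemize}
\item[(i)] the irreducible $p$ in $L^r(\mathcal O;\R)$, for any nonempty open set $\mathcal O\subset\Omega$;
\item[(ii)] the functions $a$ for which $\chi_{D_a}$ is irreducible, among the positive $a\in C^m(\mathbb S^{d-1})$ with $\overline{D_a}\subset\Omega$, where $x_0\in\Omega$ and $1\le m<\infty$ are fixed and
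\[
D_a=\{x_0+\rho\theta:\ \theta\in\mathbb S^{d-1},\ 0\le\rho<a(\theta)\};
\]
\item[(iii)] the irreducible $p\notin X_0$ in $L^r(\Omega;\R)$.
\end{itemize}
\end{theorem}

The proof starts from an idea of blind channel identification in signal processing. There a cross relation eliminates the unknown input, and polynomial transfer functions are identifiable if they have no common zero \cite{XLTK}. The use of Titchmarsh's convolution theorem for finite observation times is also familiar, see \cite{KLY}. What has to be added is control at infinity of transfer functions that have infinitely many poles and may decay very fast.

Section~2 fixes the assumptions and the spaces. Section~3 proves Theorem~\ref{main}. Section~4 proves Theorem~\ref{generic}, gives explicit examples, and shows that the class in part (a) is sharp.

\section{Preliminary lemmas and background}

\subsection{Eigenspaces and observation points}

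Let $A=-\Delta$ with the Dirichlet condition. Denote its distinct eigenvalues by $\lambda_1<\lambda_2<\cdots$ and its complex eigenspaces by $E_j$. Put $\Sigma=\{-\lambda_j:j\ge1\}$.

\begin{assumption}\label{obs}
The map $B:E_j\to\C^L$ is injective for every $j$.
\end{assumption}

\begin{remark}
The assumption is needed even when $q$ is known, because an eigenfunction with $B\varphi=0$ can be added to $p$ without changing the data. On the disc, Siegel's theorem on Bessel zeros shows that each $E_j$ has a single angular frequency $m$. For $L=2$ the assumption then reads $\sin m(\theta_1-\theta_2)\ne0$ for all $m\ge1$; see \cite{RZ}.

On any domain whose multiplicities are at most $L$, it holds for a residual set of $(z_1,\dots,z_L)$. Indeed, by unique continuation the flux of an eigenfunction cannot vanish on an open part of $\partial\Omega$. So the $z_\ell$ can be chosen successively in prescribed open sets, each lowering the dimension of the kernel in $E_j$ until it is zero. The configurations admissible for $E_j$ are therefore open and dense. Generic domains have simple spectrum \cite{Uhl}, so $L=2$ is available for them.
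\end{remark}

\subsection{Admissible sources and regularity of the flux}

Let $\mathcal H=\bigcup_N\mathcal D(A^{-N})$ be the space of series $p=\sum_jp_j$, where $p_j\in E_j$ and $\|p_j\|_{L^2}$ grows at most polynomially in $\lambda_j$. The operator $A$ acts on $\mathcal H$ termwise. By elliptic regularity $|Bp_j|$ also grows at most polynomially. Hence, by Weyl's law,
\[
k_p(t):=Be^{-tA}p=\sum_je^{-\lambda_jt}Bp_j
\]
is holomorphic for $\re t>0$, and it decays exponentially with all its derivatives as $t\to+\infty$. Define
\[
X=\{p\in\mathcal H:k_p\in L^1(0,\infty)\},\qquad
X_0=\{w\in X:Aw\in X,\ k_w(0+)=0\}.
\]
The limit $k_w(0+)$ exists because $k_w'=-k_{Aw}$ is integrable. All kernels are extended by zero to $t\le0$.

\begin{lemma}\label{flux}
The space $X$ contains $L^r(\Omega)$, $r>d$, and all distributions with compact support in $\Omega$. For such $p$ and $q\in Q$, the data are
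\begin{equation}\label{conv}
g=q*k_p\quad\text{a.e. on }(0,T).
\end{equation}
\end{lemma}

\begin{proof}
We may take $r<\infty$. The semigroup $e^{-tA}$ is analytic on $L^r$, and its generator has domain $W^{2,r}\cap W_0^{1,r}$. The Gagliardo--Nirenberg inequality gives
\[
\|e^{-tA}p\|_{C^1(\overline\Omega)}\le Ct^{-\frac12-\frac d{2r}}\|p\|_{L^r},\qquad 0<t\le1,
\]
and this bound is integrable. If $p$ is a compactly supported distribution, then $e^{-tA}p$ stays bounded in $C^1$ near $\partial\Omega$, since the Dirichlet heat kernel is smooth up to $t=0$ off the diagonal. In both cases $B$ can be applied under Duhamel's integral for almost every $t$.
\end{proof}

For the remaining $p\in X$ we take \eqref{conv} as the definition of the data. If $d=2$ and $\gamma>0$, then $\mathcal D(A^\gamma)\subset L^r$ for some $r>2$, so $X$ contains the class used in \cite{RZ}.

The precise meaning of \eqref{over} is as follows: $p\in X$ is \emph{reducible at $\mu$} if $p=(A+\mu)w$ for some $w\in X_0$, possibly complex. If $p\in L^r$ with $d<r<\infty$, elliptic regularity gives $w\in W^{2,r}\cap W^{1,r}_0\subset C^1(\overline\Omega)$ and $k_w(0+)=Bw$. In that case \eqref{over} holds in the usual sense.

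\section{Uniqueness}

Assumption~\ref{obs} is in force from now on. We write $P,\tilde P,W,V$ for the Laplace transforms of $k_p,k_{\tilde p},k_w,k_v$. These functions take values in $\C^L$.

\subsection{Representation of the measurements}

\begin{lemma}\label{mero}
For $p\in X$, the function $P$ extends holomorphically to $\C\setminus\Sigma$. At $-\lambda_j$ it has at most a simple pole, with residue $Bp_j$. For some $C$ and $N$,
\begin{equation}\label{upper}
|P(\kappa^2)|\le C(1+|\kappa|)^N\big(1+|\re\kappa|^{-2}\big),\qquad\re\kappa\ne0 .
\end{equation}
In particular, the map $p\mapsto P$ is injective.
\end{lemma}

\begin{proof}
Choose $n$ with $\sum_j\lambda_j^{-n}|Bp_j|<\infty$. Termwise integration of $(-t)^ne^{-st}k_p(t)$ gives $P^{(n)}(s)=(-1)^nn!\sum_j(s+\lambda_j)^{-n-1}Bp_j$ for $\re s>0$. The functions $(s+\lambda)^{-1}$ and $(-s/\lambda)^n(s+\lambda)^{-1}$ differ by a polynomial of degree less than $n$. Therefore
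\[
P(s)=\text{polynomial}+(-s)^n\sum_j\frac{\lambda_j^{-n}Bp_j}{s+\lambda_j}.
\]
This gives the extension and the residues. The bound follows from
\[
|\kappa^2+\lambda|=|\kappa-i\sqrt\lambda|\,|\kappa+i\sqrt\lambda|\ge|\re\kappa|^2,
\]
and injectivity follows from Assumption~\ref{obs}.
\end{proof}

If $p\in L^r$ with $d<r<\infty$, and $s\notin\Sigma$, then by duality
\begin{equation}\label{poisson}
P(s)=B(A+s)^{-1}p=\int_\Omega p\,h_s\,dx,
\end{equation}
where $h_s\in L^{r'}(\Omega)^L$ depends holomorphically on $s$. Testing with $p=(A+s)\phi$, $\phi\in C_c^\infty(\Omega)$, shows that $\Delta h_s=sh_s$ in $\Omega$.

\begin{lemma}\label{red}
An element $p\in X$ is reducible at $\mu$ if and only if $P$ is holomorphic at $\mu$ and $P(\mu)\in B\ker(A+\mu)$. For $\mu\notin\Sigma$ this means $P(\mu)=0$. If $p=(A+\mu)w$ with $w\in X_0$, then $P=(\mu-s)W$ and $k_w=-e^{\mu t}*k_p$.
\end{lemma}

\begin{proof}
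The equation $(A+\mu)w=p$ is solvable in $\mathcal H$ exactly when $p$ has no component in $\ker(A+\mu)$. By Lemma~\ref{mero} and Assumption~\ref{obs}, this says that $P$ is holomorphic at $\mu$. The component $w_\mu$ of $w$ in this kernel is then arbitrary.

Every solution satisfies $k_w'=\mu k_w-k_p$ for $t>0$. Solving backwards from $t=1$ shows that $k_w\in W^{1,1}(0,\infty)$. Thus $w,Aw\in X$ and $P=(\mu-s)W+k_w(0+)$. Letting $s\to\mu$ gives $k_w(0+)=P(\mu)+Bw_\mu$, and all the assertions follow.
\end{proof}

We use Titchmarsh's theorem \cite{T1} in the following form. If $f_1,f_2\in L^1_{\rm loc}[0,T)$, $f_1\ne0$, and $f_1*f_2=0$ on $(0,T)$, then $f_2=0$ on some interval $(0,\epsilon)$. Since $k_p$ is analytic, Lemma~\ref{mero} gives
\begin{equation}\label{nozero}
q*k_p=0\text{ on }(0,T)\quad\Longrightarrow\quad q=0\ \text{ or }\ p=0 .
\end{equation}
In particular, a known $q\in Q$ needs none of the further conditions imposed in \cite{DCK}. The next lemma eliminates an unknown $q$.

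\begin{lemma}\label{quot}
Let the sources $(p,q)$ and $(\tilde p,\tilde q)$ have the same data. Then $\tilde P=RP$ for a scalar meromorphic function $R\not\equiv0$ with $R(\bar s)=\overline{R(s)}$. Moreover:
\begin{itemize}
\item[(a)] $p$ is reducible at each pole of $R$, and $\tilde p$ is reducible at each zero of $R$;
\item[(b)] if $R$ is a constant $c$, then $(\tilde p,\tilde q)=(cp,c^{-1}q)$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $k_\ell,\tilde k_\ell$ be the components of $k_p,k_{\tilde p}$. On $(0,T)$ we have
\[
q*k_n*\tilde k_\ell=\tilde q*\tilde k_n*\tilde k_\ell=q*k_\ell*\tilde k_n .
\]
By Titchmarsh's theorem, $k_n*\tilde k_\ell=k_\ell*\tilde k_n$ on some $(0,\epsilon)$. Both sides are analytic on $(0,\infty)$. Indeed, for $t>2a>0$,
\[
k_n*\tilde k_\ell(t)=\int_0^a\big[k_n(\tau)\tilde k_\ell(t-\tau)+\tilde k_\ell(\tau)k_n(t-\tau)\big]d\tau+\int_a^{t-a}k_n(\tau)\tilde k_\ell(t-\tau)\,d\tau ,
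\]
and the right side is holomorphic for $\re t>2a$ when the last integral is taken along a segment. So the identity holds for all $t>0$, and $P_n\tilde P_\ell=P_\ell\tilde P_n$. Choose $\ell$ with $P_\ell\not\equiv0$ and set $R=\tilde P_\ell/P_\ell$. Then $\tilde P=RP$. We have $R\not\equiv0$ because $\tilde p\neq0$, and the symmetry holds because the kernels are real.

If $\mu$ is a pole of $R$, then $P=\tilde P/R$ is holomorphic at $\mu$. Its value there is a multiple of the residue of $\tilde P$, which lies in $B\ker(A+\mu)$. So $p$ is reducible at $\mu$ by Lemma~\ref{red}. Exchanging the two sources completes (a). If $R=c$, then $\tilde p=cp$ and $(q-c\tilde q)*k_p=0$, so \eqref{nozero} gives (b).
\end{proof}

\subsection{A Laplace transform analysis at infinity}

To prove that $R$ is constant we need lower bounds for $P$. In this subsection $F\not\equiv0$ is a component of the transform of some element of $X$. Put $\log^-x=\max(0,-\log x)$ and
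\[
I_F(\rho)=\rho^{-2}\iint_{|\kappa|\le\rho/2}\log^-|F(\kappa^2)|\,dx\,dy,\qquad\kappa=x+iy .
\]

\begin{lemma}\label{lower}
There is a constant $C$ such that, for all $\rho\ge2$,
\begin{align}
I_F(\rho)&\le C\big(\log\rho+\log^-|F(s_0)|\big)\quad\text{whenever }|s_0|=\rho^2,\ \re s_0\ge0,\label{low1}\\
I_F(\rho)&\le C\rho .\label{low2}
\end{align}
\end{lemma}

\begin{proof}
The function $G(\kappa)=F(\kappa^2)$ is even, so it suffices to integrate over $x>0$. By \eqref{upper} there is $C_0\ge1$ such that, for each $x>0$,
\[
v_x(\kappa)=\log\frac{C_0(1+x^{-2})|1+\kappa|^N}{|G(\kappa)|}
\]
is nonnegative and superharmonic on $\re\kappa\ge x$. Also $v_x\ge\log^-|G|$ there.

Let $\kappa_0=\sqrt{s_0}$, so that $\re\kappa_0\ge\rho/\sqrt2$. For $0<x\le\rho/2$, the Poisson kernel of $\{\re\kappa>x\}$ at $\kappa_0$ is at least $c/\rho$ on $|y|\le\rho/2$. Since $v_x$ dominates the Poisson integral of its boundary values,
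\[
\int_{-\rho/2}^{\rho/2}\log^-|G(x+iy)|\,dy\le C\rho\,v_x(\kappa_0)\le C\rho\big(\log\rho+\log(1+x^{-2})+\log^-|F(s_0)|\big).
\]
Integration in $x$ gives \eqref{low1}.

Now fix $a\in(1,2)$ with $G(a)\ne0$. Let $\kappa_0$ minimize $v_1$ on the disc $|\kappa-2\rho|\le\rho/2$. The Green function
\[
\Gamma(\kappa)=\log\Big|\frac{\kappa+2\rho-2}{\kappa-2\rho}\Big|
\]
of $\{\re\kappa>1\}$ is at most $\log9$ on the boundary of this disc, and $\Gamma(a)\ge c/\rho$. The minimum principle outside the disc gives $v_1(a)\ge v_1(\kappa_0)\Gamma(a)/\log9$. Hence $\log^-|F(\kappa_0^2)|\le C\rho$. Since $\re\kappa_0^2\ge0$ and $\rho\le|\kappa_0|\le3\rho$, estimate \eqref{low1} yields $I_F(\rho)\le9I_F(|\kappa_0|)\le C\rho$.
\end{proof}

A set $S\subset(0,\infty)$ has \emph{density one} if $|S\cap(0,\sigma)|/\sigma\to1$ as $\sigma\to\infty$. Finite intersections of such sets again have density one.

\begin{lemma}\label{slow}
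There is a set $S$ of density one such that $F(i\omega)\ne0$ on $S$ and
\[
\sup_{0\le y\le\omega^{1/8}}\Big|\frac{F(i\omega+iy)}{F(i\omega)}-1\Big|\to0\qquad\text{as }\omega\to\infty,\ \omega\in S .
\]
\end{lemma}

\begin{proof}
We use Landau's lemma \cite[\S3.9, Lemma $\alpha$]{T2}. Suppose $f$ is holomorphic and $|f/f(s_0)|<e^M$, with $M>1$, on $|s-s_0|\le b$. Then
\[
\Big|\frac{f'(s)}{f(s)}-\sum_\zeta\frac1{s-\zeta}\Big|\le \frac{CM}b\qquad\text{for }|s-s_0|\le b/4,
\]
where $\zeta$ runs over the zeros in $|\zeta-s_0|\le b/2$. By Jensen's formula there are $O(M)$ such zeros.

Let $\sigma$ be large. The set of $\kappa$ with $|\kappa^2-i\sigma|\le\sigma/100$ has area comparable to $\sigma$. So \eqref{low2}, with $\rho=4\sqrt\sigma$, provides $s_0$ with $|s_0-i\sigma|\le\sigma/100$ and $\log|F(s_0)|\ge-C\sqrt\sigma$. By \eqref{upper}, Landau's lemma applies to $F$ with $b=\sigma/2$ and $M=C\sqrt\sigma$. Its zeros satisfy
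\[
\int_\sigma^{1.1\sigma}\sum_\zeta\min\big(1,|i\omega-\zeta|^{-1}\big)\,d\omega\le C\sqrt\sigma\log\sigma .
\]
Hence $\sum_\zeta|i\omega-\zeta|^{-1}\le\sigma^{-1/4}$ for all $\omega\in[\sigma,1.1\sigma]$ outside a set of measure $O(\sigma^{3/4}\log\sigma)$. For these $\omega$, every $\zeta$ is at distance at least $\sigma^{1/4}$ from $i\omega$. Therefore $|F'/F|\le C\sigma^{-1/4}$ on the segment from $i\omega$ to $i\omega+i\omega^{1/8}$, and $\log F$ varies by $O(\sigma^{-1/8})$ along it. Let $S$ be the set of these $\omega$ for $\sigma=1.1^n$, with $n$ large.
\end{proof}

\subsection{Auxiliary lemmas}

The first lemma shows that the jump times and the relative jump sizes are visible for every $p$. It combines Lemma~\ref{slow} with Wiener's formula for the atoms of a measure.

\begin{lemma}\label{jumps}
In the setting of Lemma~\ref{quot}, let $q,\tilde q\in\Qj$. Then there is $c\ne0$ such that $dq(\{t\})=c\,d\tilde q(\{t\})$ for all $t\in[0,T)$. Moreover, $R(i\omega)\to c$ as $\omega\to\infty$ in a set of density one.
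\end{lemma}

\begin{proof}
Take $T'<T$ such that neither $q$ nor $\tilde q$ jumps at $T'$, and each jumps somewhere before $T'$. Let $\eta,\tilde\eta$ be the restrictions of $dq,d\tilde q$ to $[0,T']$. Differentiating \eqref{conv} shows that the integrable function $\eta*k_p-\tilde\eta*k_{\tilde p}$ vanishes on $(0,T')$. For $t>T'$ it equals $k_v(t-T')$, where
\[
v_j=p_j\int e^{-\lambda_j(T'-\tau)}d\eta(\tau)-\tilde p_j\int e^{-\lambda_j(T'-\tau)}d\tilde\eta(\tau).
\]
Thus $v\in X$. Writing $\hat\eta(y)=\int e^{-iy\tau}d\eta(\tau)$, we obtain
\begin{equation}\label{three}
\hat\eta(y)P(iy)-\hat{\tilde\eta}(y)\tilde P(iy)-e^{-iyT'}V(iy)=0,\qquad y\in\R .
\end{equation}

Fix $\ell$ with $P_\ell\not\equiv0$. Apply Lemma~\ref{slow} to $P_\ell$, to $\tilde P_\ell$, and to $V_\ell$ unless $V_\ell\equiv0$. Let $S$ be the intersection of the resulting sets. For $\omega\in S$, normalize the vector $(P_\ell,\tilde P_\ell,V_\ell)(i\omega)$ to unit length. Let $(\alpha,\beta,\gamma)$ be a limit of these unit vectors along a sequence $\omega_n\to\infty$ in $S$. Since $\hat\eta$ and $\hat{\tilde\eta}$ are bounded, \eqref{three} gives
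\[
\alpha\hat\eta(y)-\beta\hat{\tilde\eta}(y)-\gamma e^{-iyT'}\to0\quad\text{uniformly for }y\in J_n=[\omega_n,\omega_n+\omega_n^{1/8}].
\]
Multiply by $e^{iyt}$ and average over $J_n$. The average of $e^{iy(t-\tau)}$ equals $1$ if $\tau=t$ and tends to $0$ otherwise. By dominated convergence,
\[
\alpha\,\eta(\{t\})-\beta\,\tilde\eta(\{t\})-\gamma\,\delta_{T'}(\{t\})=0\qquad\text{for every }t .
\]

Taking $t=T'$ gives $\gamma=0$, so $(\alpha,\beta)\ne0$. Both measures have an atom, so $\alpha\beta\ne0$. Hence $\eta(\{t\})=c\,\tilde\eta(\{t\})$ with $c=\beta/\alpha$. This relation shows that $c$ does not depend on the sequence, and therefore $R(i\omega)\to c$ along $S$. It also shows that $c$ is unchanged when $T'$ is increased. Let $T'\to T$.
\end{proof}

We call $k_p$ \emph{flat} if its extension by zero belongs to $C^\infty(\R)$.

\begin{lemma}\label{entire}
Let $p,\tilde p\in X$ be real and nonzero, and let $\tilde P=RP$ with $R$ entire.
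\begin{itemize}
\item[(a)] $|R(s)|\le C\exp(C|s|^{1/2})$.
\item[(b)] If $R$ is not a polynomial, then $k_p$ is flat.
\item[(c)] If $R$ is not constant, then $p\in X_0$.
\item[(d)] If $R(i\omega)$ is bounded on a set $S$ of density one, then $R$ is constant.
\end{itemize}
\end{lemma}

\begin{proof}
Let $F\not\equiv0$ be any component of $P$, and let $\tilde F=RF$ be the corresponding component of $\tilde P$. Then $\log^+|R|\le\log^+|\tilde F|+\log^-|F|$. By \eqref{upper}, the mean of $\log^+|\tilde F(\kappa^2)|$ over $|\kappa|\le\rho/2$ is $O(\log\rho)$. The sub-mean inequality for $\log^+|R(\kappa^2)|$ on discs of radius $\rho/4$ therefore gives
\begin{equation}\label{maxR}
\max_{|s|\le\rho^2/16}\log^+|R(s)|\le C\big(\log\rho+I_F(\rho)\big).
\end{equation}
With \eqref{low2}, this proves (a).

For (b), Cauchy's estimates show that the left side of \eqref{maxR}, divided by $\log\rho$, tends to infinity. By \eqref{low1}, so does $\log^-|F(\pm i\rho^2)|/\log\rho$. Thus the Fourier transform of every component of $k_p$ decays faster than any power, and $k_p\in C^\infty(\R)$.

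For (c), a flat kernel gives $p\in X_0$, so we may assume that $R$ is a polynomial. Write $R=(\mu-s)R_1$. Then $\tilde P$ is holomorphic at $\mu$, and its value there is a multiple of the residue of $P$. By Lemma~\ref{red}, $\tilde p=(A+\mu)w$ with $w\in X_0$ and $W=R_1P$. Repeat this with $w$ in place of $\tilde p$ until no linear factor remains. We reach an element of $X_0$ whose transform is $cP$ with $c\ne0$. By Lemma~\ref{mero} this element is $cp$.

For (d), suppose that $R$ is not constant. Since $R(\bar s)=\overline{R(s)}$, we can choose $C_1$ so that the subharmonic function $U=\log^+(|R|/C_1)$ vanishes on $\pm iS$. Put $M(\sigma)=\max_{|s|\le\sigma}U$. This is positive for large $\sigma$, and it is $O(\sigma^{1/2})$ by (a). Let $\sigma_n$ maximize $M(\sigma)\sigma^{-3/4}$ on $[n,\infty)$, and set $U_n(s)=U(\sigma_ns)/M(\sigma_n)$. Then
\[
0\le U_n(s)\le\max(1,|s|^{3/4}),\qquad\max_{|s|\le1}U_n=1,
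\]
and $U_n\to0$ locally in measure on the imaginary axis. By the Phragm\'en--Lindel\"of principle, $U_n$ is bounded in each half-plane $\pm\re s>0$ by the Poisson integral of its boundary values. Dominated convergence gives $U_n(s)\to0$ for $\re s\ne0$. The sub-mean inequality and dominated convergence now give
\[
1\le\frac1\pi\iint_{|s|\le2}U_n\to0,
\]
which is a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

\begin{proof}
We first prove the uniqueness assertions. Let $(\tilde p,\tilde q)$ be a source in the relevant class with the same data as $(p,q)$, and let $R$ be given by Lemma~\ref{quot}.

In case (a), Lemma~\ref{jumps} gives $q=c\tilde q$, since both functions are the sums of their jumps. Then $\tilde q*k_{cp-\tilde p}=0$, and $\tilde p=cp$ by \eqref{nozero}.

In the other cases $p$ is irreducible, so $R$ is entire by Lemma~\ref{quot}(a). By Lemma~\ref{quot}(b) it suffices to show that $R$ is constant. In case (b) this follows from Lemmas~\ref{jumps} and \ref{entire}(d). In case (c) it follows from Lemma~\ref{entire}(c). In case (d), $\tilde p$ is also irreducible, so $R$ has no zeros. Its order is at most $1/2$ by Lemma~\ref{entire}(a), so it is constant by Hadamard's factorization theorem.

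It remains to prove necessity in (b) and (c). Suppose that $p=(A+\mu)w$ with $w\in X_0$. For real $\varepsilon\ne0$ put
\[
\tilde p=p+\varepsilon\re w,\qquad\psi(t)=\varepsilon\re e^{\mu t}\quad(t>0).
\]
By Lemma~\ref{red}, $k_{\tilde p}=k_p-\psi*k_p$. Thus $\tilde P=RP$ with the nonconstant function
\[
R(s)=1-\frac\varepsilon2\Big(\frac1{s-\mu}+\frac1{s-\bar\mu}\Big),
\]
so $\tilde p$ is not a multiple of $p$. Let $\tilde q\in Q$ solve the Volterra equation $\tilde q-\psi*\tilde q=q$. Then $\tilde q*k_{\tilde p}=q*k_p$. The difference $\tilde q-q=\psi*\tilde q$ is locally absolutely continuous and vanishes at $0$. Hence $\tilde q\in\Qj$ whenever $q\in\Qj$. This shows that irreducibility is necessary in both (b) and (c).

Finally, suppose that $p\in X_0$. Take $\tilde p=-Ap$ and $\tilde q(t)=\int_0^tq$. Since $k_{\tilde p}=k_p'$ and $k_p(0+)=0$, the data agree. Since $\tilde P=sP$, the element $\tilde p$ is not a multiple of $p$.
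\end{proof}

\begin{remark}\label{spaces}
The uniqueness assertions pass to any smaller spatial class. Part (b) remains an equivalence with $X$ replaced by $L^r(\Omega)$, $d<r<\infty$, or by $\mathcal D(A^\gamma)$, $\gamma>0$, when $d=2$. The reason is that $w$ is smoother than $p$.

Part (c) remains an equivalence in $\bigcap_N\mathcal D(A^N)$, where $p\in X_0$ simply means $Bp=0$. If $k_p$ is not flat, it also holds in $L^r$, with $X_0$ replaced by $\{w\in W^{2,r}\cap W_0^{1,r}:Bw=0\}$. Indeed, an entire $R$ is then a polynomial, and each step in the proof of Lemma~\ref{entire}(c) produces an element of that set.

A compactly supported $p\in L^r$ is never determined in $L^r\times Q$, so (a), (b) and (d) are the relevant statements for localized sources. To see this, let $\tilde p$ be the average of $p$ over balls of small radius $\varepsilon$. By \eqref{poisson} and the mean value formula for $\Delta h=sh$, we have $\tilde P=RP$ with $R(s)=\prod_n(1+\varepsilon^2s/j_n^2)$. Here $j_n$ are the positive zeros of the Bessel function $J_{d/2}$. The function $1/R$ is the Laplace transform of the density $\psi$ of a convergent sum of independent exponential variables. Thus $(\tilde p,\psi*q)$ has the same data as $(p,q)$.
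\end{remark}

\section{Generic sources and counterexamples}

\subsection{Proof of Theorem \ref{generic}}

\begin{proof}
Fix real nonzero $\varphi_j\in E_j$. First let $L=1$. Then the eigenvalues are simple and $BE_j=\C$. If $p$ were irreducible, Lemma~\ref{red} would show that $P$ has no zeros and has a pole at every $-\lambda_j$. For $\tilde p=\varphi_1$, the function $R=\tilde P/P$ would be entire and would vanish at $-\lambda_j$ for all $j\ge2$. Lemma~\ref{entire}(a) and Jensen's formula allow only $O(\sigma^{1/2})$ zeros in $|s|\le\sigma$. This contradicts Weyl's law, since $d\ge2$.

Now let $L\ge2$. We treat (i) and (ii) together, writing $p^a=a$ in case (i) and $p^a=\chi_{D_a}$ in case (ii). Let $P^a$ be the corresponding transform. The derivative of $a\mapsto\int p^ah\,dx$ in the direction $b$ is, respectively,
\[
\int_{\mathcal O}bh\,dx\qquad\text{or}\qquad\int_{\mathbb S^{d-1}}h\big(x_0+a(\theta)\theta\big)\,a(\theta)^{d-1}b(\theta)\,d\theta .
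\]
Call $a$ \emph{regular} if this functional is nonzero for every nonzero real analytic $h\in L^{r'}(\Omega)$. In case (i) every $a$ is regular.

In case (ii), suppose that such an $h$ vanishes on $\partial D_a$. Let $n\geq1$ be the least order of a derivative of $h$ that does not vanish identically there. Some derivative of order $n-1$ then vanishes on $\partial D_a$ and has nonzero gradient at one of its points. Near that point $\partial D_a$ is smooth, and hence so is $a$. Thus every nowhere smooth $a$ is regular, and such functions are dense in $C^m$.

For $\mu\notin\Sigma$, the components of $h_\mu$ in \eqref{poisson} are real analytic in $\Omega$. They are linearly independent, because $B$ maps $W^{2,r}\cap W_0^{1,r}$ onto $\C^L$. They are real valued if $\mu$ is real. If $\mu$ is not real, then $h_\mu$ and $\overline{h_\mu}$ belong to different eigenvalues of $\Delta$, so the $2L$ real and imaginary parts are independent. At a regular $a$, the derivative of $a\mapsto P^a(\mu)$ is therefore onto $\R^L$ for real $\mu$, and onto $\C^L$ for nonreal $\mu$.

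Write $\C\setminus\Sigma$ as a countable union of compact sets $K$, each either contained in $\R$ or disjoint from $\R$. Put $e=1$ or $e=2$ accordingly. The set
\[
Z_K=\{a:P^a(\mu)=0\text{ for some }\mu\in K\}
\]
is closed. Let $a$ be regular. By compactness of $K$, there is a finite-dimensional space $Y$ of directions such that the $C^1$ map $(b,\mu)\mapsto P^{a+b}(\mu)\in\R^{eL}$ is a submersion near $\{0\}\times K$ in $Y\times\R^e$. Its zero set there is a manifold of dimension $\dim Y+e-eL<\dim Y$. The projection of this manifold to $Y$ has measure zero, so $a$ is not an interior point of $Z_K$. As regular points are dense, $Z_K$ is nowhere dense.

The closed sets $\{a:\int p^a\varphi_j\,dx=0\}$ also have no regular interior point, so they are nowhere dense too. Outside all these sets, $P^a$ has no zero in $\C\setminus\Sigma$ and has a pole at each point of $\Sigma$. Lemma~\ref{red} gives (i) and (ii).

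For (iii), consider the bounded maps $p\mapsto k_p(1/n)$ on $L^r(\Omega)$. They converge to $B$ on $W^{2,r}\cap W_0^{1,r}$. They are not uniformly bounded, since $B\ne0$ while $B$ vanishes on the dense subspace $C_c^\infty(\Omega)$. By the Banach--Steinhaus theorem, $\sup_n|k_p(1/n)|=\infty$ for a residual set of $p$. Such $p$ are not in $X_0$. Now apply (i) with $\mathcal O=\Omega$.
\end{proof}

\subsection{Two explicit examples}

Let $\Omega$ be the disc, with $L=2$ and $\theta_1-\theta_2\notin\pi\mathbb Q$. Consider parity under the reflection that exchanges $z_1$ and $z_2$. Let $p=f+\varphi$, where $f\in L^r$, $r>2$, is even with a nonzero component in every $E_j$, and $\varphi$ is an odd eigenfunction with eigenvalue $\lambda$. The two components of $k_p$ differ by $ce^{-\lambda t}$ with $c\ne0$. So $p\notin X_0$, and $P_1-P_2=c/(s+\lambda)$ has no zeros. Also $P$ has a pole at every point of $\Sigma$. By Theorem~\ref{main}(c), for every $T$ and every $q\in Q$, the pair $(p,q)$ is determined among all sources.

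In contrast, the characteristic function of a ball $D$ with $\overline D\subset\Omega$ is reducible for every choice of observation points. Let $\phi$ be a radial Neumann eigenfunction of $D$ with eigenvalue $\lambda>0$, normalized so that $\phi=1$ on $\partial D$. Then $w=\lambda^{-1}(\phi-1)\chi_D$ solves \eqref{over} with $\mu=-\lambda$ and $p=\chi_D$. So the exceptional set in Theorem~\ref{generic}(ii) is not empty.

\subsection{Sharpness of the pure jump class}

A function of bounded variation is the sum of a jump part, an absolutely continuous part and a singular continuous part. Theorem~\ref{main}(a) fails if either of the last two is admitted.

\begin{proposition}
Let $T<\infty$. For each of the following conditions, there are two sources with the same data and with linearly independent $p,\tilde p\in C_c^\infty(\Omega)$ that satisfy it:
\begin{itemize}
\item[(i)] $q=1$ and $\tilde q=1+t$;
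\item[(ii)] $q$ and $\tilde q$ have bounded variation, and $q'=\tilde q'=0$ almost everywhere.
\end{itemize}
\end{proposition}

\begin{proof}
Fix a real nonzero $w\in C_c^\infty(\Omega)$. Part (i) is an instance of the classical obstruction. Take $p=\Delta w+w$ and $\tilde p=\Delta w$. The two solutions of \eqref{pde} differ by $tw(x)$, which has zero flux.

For (ii) we use an iteration in the spirit of convex integration. Let $c_n=1$ for odd $n$ and $c_n=2$ for even $n$. With numbers $\varepsilon_n>0$ to be chosen, define polynomials by
\[
N_1=s+2,\quad D_1=s+1,\quad N_{n+1}=(1+\varepsilon_nc_{n+1}s)N_n,\quad D_{n+1}=(1+\varepsilon_nc_ns)D_n .
\]
Put $p^n=D_n(\Delta)w$ and $\tilde p^n=N_n(\Delta)w$. Their transforms are $D_nW$ and $N_nW$. Let $\mathcal R_n$ be the causal convolution operator on $L^1(0,T)$ with symbol $N_n/D_n$. This symbol tends to $c_n$ at infinity, so $\mathcal R_n-c_n$ has a bounded kernel. For any $\tilde f_n\in L^1(0,T)$, the function $f_n=\mathcal R_n\tilde f_n$ satisfies
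\begin{equation}\label{stage}
f_n*k_{p^n}=\tilde f_n*k_{\tilde p^n}\quad\text{on }(0,T).
\end{equation}
Define $a_n^1,a_n^2$ by $\tilde f_n=a_n^1+a_n^2$ and $f_n=a_n^1+2a_n^2$. Start with $\tilde f_1=1$.

At step $n$, let $\chi_M$ have period $T/M$, with $M\in\mathbb N$. Let it equal $2^n$ on the first fraction $2^{-n}$ of each period and $0$ elsewhere. Set
\[
\tilde f_{n+1}=\tilde f_n+b_n,\qquad b_n=(\chi_M-1)a_n^{c_n}.
\]
As $M\to\infty$, we have $\chi_M\to1$ weak-$*$ in $L^\infty$. Hence $b_n\to0$ weakly in $L^1$, and $(\mathcal R_n-c_n)b_n\to0$ pointwise and boundedly. As $\varepsilon_n\to0$, we have $\mathcal R_{n+1}\to\mathcal R_n$ strongly, because $(1+\varepsilon s)^{-1}$ is the symbol of an approximate identity. So, taking $M$ large and then $\varepsilon_n$ small, we get $f_{n+1}=f_n+c_nb_n$ up to an arbitrarily small error in $L^1$. Up to such errors, the step multiplies $a_n^{c_n}$ by $\chi_M$ and leaves the other coordinate unchanged.

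Let $O_n$ be the complement in $[0,T]$ of the support of $\chi_M$, and let $O_0=[0,T]$. Fix a small $\delta>0$ and put $\delta_n=2^{-n}\delta$. By the preceding paragraph, we can choose $M$ and $\varepsilon_n$ so that
\begin{gather*}
\int_{O_n}|a_{n+1}^{c_n}|\le\delta_n,\qquad
\int_{O_l}|a_{n+1}^i|\le\int_{O_l}|a_n^i|+\delta_n\quad(0\le l<n,\ i=1,2),\\
\Big|\int_0^T(T-t)b_n\,dt\Big|+\|p^{n+1}-p^n\|_{C^n}+\|\tilde p^{n+1}-\tilde p^n\|_{C^n}\le\delta_n .
\end{gather*}
Then $p^n\to p$ and $\tilde p^n\to\tilde p$ in $C_c^\infty(\Omega)$. The limits are linearly independent for small $\delta$, because $p^1$ and $\tilde p^1$ are.

The case $l=0$ shows that the $a_n^i$ are bounded in $L^1$. Along a subsequence they converge weak-$*$ to measures $\eta^i$ on $[0,T]$. For every $l$ with $c_l=i$, lower semicontinuity on the relatively open set $O_l$ gives $|\eta^i|(O_l)\le2\delta_l$. The complement of $O_l$ has length $2^{-l}T$. Hence $\eta^1$ and $\eta^2$ are singular.

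Let $q$ and $\tilde q$ be the distribution functions of $\eta^1+2\eta^2$ and $\eta^1+\eta^2$. The kernels in \eqref{stage} are continuous on $\R$ and converge uniformly. Passing to the limit and integrating in time gives $q*k_p=\tilde q*k_{\tilde p}$. Finally, $\int_0^T\tilde q\,dt\ge T^2/2-\delta>0$. So $\tilde q\ne0$, and then $q\ne0$ by \eqref{nozero}.
\end{proof}

\section{Concluding remark and future work}

By Theorem~\ref{main}, there are exactly two obstructions to recovering $p(x)q(t)$ from point fluxes under Assumption~\ref{obs}. One is the solvability of \eqref{over}, and the other is $p\in X_0$. Neither depends on $q$ or on the observation time. Requiring the temporal factors to lie in $\Qj$ removes the second obstruction. Requiring them to be pure jump functions removes both.

Two questions are not settled here. First, the criterion in part (c) is exact in $X$, but the competitor $\Delta p$ can be a distribution. If competitors are restricted to $L^r$, Remark~\ref{spaces} gives the answer unless $p$ is irreducible, has a flat kernel and is not compactly supported. We have no explicit criterion covering that case. Second, we have proved no stability estimate. Such an estimate would presumably require a quantitative form of irreducibility.

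\begin{thebibliography}{99}
\bibitem{BDZ} D.~Bianchi, T.~Dai, H.~Zhang, S.~Zhang and Z.~Zhang. Regularized sequential reconstructions of dynamic nonsmooth sources from sparse boundary flux data. arXiv:2610.35173.
\bibitem{DCK} U.~Dalmasso, S.~Cen and Y.~Kian. Recovery of a measure-valued source in the heat equation from sparse boundary measurements. arXiv:2607.15841.
\bibitem{Gong} Gong et al. Work on the identification of a point source from sparse boundary measurements, 2026, as described in \cite[Section~1]{DCK}.
\bibitem{GZZ} Q.~Gu, W.~Zhang and Z.~Zhang. Determine the point source of the heat equation with sparse boundary measurements. arXiv:2502.03018.
\bibitem{HR} F.~Hettlich and W.~Rundell. Identification of a discontinuous source in the heat equation. \emph{Inverse Problems}, 17:1465--1482, 2001.
\bibitem{Isakov} V.~Isakov. \emph{Inverse Source Problems}. American Mathematical Society, 1990.
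\bibitem{KLY} Y.~Kian, Y.~Liu and M.~Yamamoto. Uniqueness of inverse source problems for general evolution equations. arXiv:2105.11987.
\bibitem{KSXY} Y.~Kian, \'E.~Soccorsi, Q.~Xue and M.~Yamamoto. Identification of time-varying source term in time-fractional diffusion equations. arXiv:1911.09951.
\bibitem{LZ} Z.~Li and Z.~Zhang. Unique determination of fractional order and source term in a fractional diffusion equation from sparse boundary data. \emph{Inverse Problems}, 36:115013, 2020.
\bibitem{LZZ} G.~Lin, Z.~Zhang and Z.~Zhang. Theoretical and numerical studies of inverse source problem for the linear parabolic equation with sparse boundary measurements. arXiv:2111.02285.
\bibitem{RZ} W.~Rundell and Z.~Zhang. On the identification of source term in the heat equation from sparse data. \emph{SIAM J. Math. Anal.}, 52:1526--1548, 2020.
\bibitem{T1} E.~C.~Titchmarsh. The zeros of certain integral functions. \emph{Proc. London Math. Soc.} (2), 25:283--302, 1926.
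\bibitem{T2} E.~C.~Titchmarsh. \emph{The Theory of the Riemann Zeta-Function}, second edition. Oxford University Press, 1986.
\bibitem{Uhl} K.~Uhlenbeck. Generic properties of eigenfunctions. \emph{Amer. J. Math.}, 98:1059--1078, 1976.
\bibitem{XLTK} G.~Xu, H.~Liu, L.~Tong and T.~Kailath. A least-squares approach to blind channel identification. \emph{IEEE Trans. Signal Process.}, 43:2982--2993, 1995.
\end{thebibliography}

\end{document}
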